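\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\gV}{\mathsf{V}}
\newcommand{\gR}{\mathsf{R}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\mdiv}{\operatorname{mdiv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
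\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Gluing saddle towers: a short proof]{Gluing Karcher--Scherk saddle towers:\\A short proof for singly periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	Chen, building on joint work with Traizet, showed that saddle towers placed
	at the vertices of a planar graph can be glued into singly periodic minimal
	surfaces with Scherk ends, provided that the graph and the phase differences
	are balanced and rigid. We give a short, self-contained proof of this theorem
	in its full generality.

	On each neck we write the immersion as a logarithm plus two power series. The
	period of the neck and the exponentially small force that it carries are then
	read off from constant terms, and one application of the Implicit Function
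	Theorem completes the construction.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{traizet1996}, and again in~\cite{traizet2001} by opening nodes,
Traizet turned arrangements of vertical planes into singly periodic minimal
surfaces (SPMSs) with a horizontal mirror. Chen and Traizet~\cite{saddle1}
found, in the triply periodic setting, how to do without the mirror: the saddle
towers may sit at different heights if certain exponentially small vertical
forces are in equilibrium. Chen~\cite{saddle2} carried this over to finite
graphs with rays. Our purpose is to prove his main result
(Theorem~\ref{thm:main} below) by elementary means.

The proof in~\cite{saddle2} is an outline whose details are
in~\cite{saddle1}, and we know of no other. It starts from meromorphic forms
with prescribed periods on a degenerating Riemann surface. Conformality is
tested at the zeros of one of these forms. The vertical forces are found by
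differentiating the solution with respect to the neck parameters, and the
periods by expanding integrals through the necks. The Implicit Function Theorem
is applied three times in succession.

We keep the Riemann surface but work with primitives of the forms. A
contraction argument gives them the exact shape
\[
	\lambda_h + a_h \log w + f_h(w) + f_{-h}(t_h/w)
\]
on the neck of an edge $h$. Here $t_h$ is the neck parameter, $a_h$ records the
flux, and $f_{\pm h}$ are power series without constant term. This replaces
both asymptotic computations by identities.

On the one hand, the primitives on the two sides of the neck differ by the
constant $\lambda_h-\lambda_{-h}+a_h\log t_h$. So no integral through a neck
has to be estimated.

On the other hand, the constant term of the conformality equation is
\[
	\ip{a_h}{a_h} = 2t_h\big(\ip{f_h'(0)}{f_{-h}'(0)}+O(t_h)\big),
\]
and its imaginary part gives the vertical force. The main difficulty of the
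theorem is that this force is needed to leading order on every edge, even where
it is far smaller than the perturbations caused by shorter edges. That is now
automatic, because $t_h$ is a factor of the right-hand side.

The rest of the conformality equation is handled by Liouville's theorem, with
no reference to zeros. We also need the nondegeneracy of saddle towers, which
is usually deduced from a theorem of Cos\'in and Ros on Jacobi
fields~\cite{cosin2001,perez2007}. We reduce it to the fact that a harmonic
function on a finite connected graph is constant. The only result about minimal
surfaces that we quote is the classical construction of a single saddle tower.

\begin{remark}[Sources]
	The plumbed surface, the form of the neck parameters, and the idea of
	rescaling the vertical force separately on each cut come
	from~\cite{traizet2001,saddle1,saddle2}. Lemma~\ref{lem:cuts} is a variant of
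	a rank argument in~\cite{saddle1}. Lemma~\ref{lem:data} is the method of
	images; similar iterations for differentials appear
	in~\cite{traizet2013,gkn2019,hu2020}. Describing Jacobi fields by residue
	conditions is classical~\cite{montiel1991}, and the positivity used in our
	appendix is akin to the electrostatics of Blaschke products
	in~\cite{semmler2017}.
\end{remark}

Section~\ref{sec:result} contains the definitions and the theorem, and
Section~\ref{sec:example} an example. The proof occupies
Section~\ref{sec:proof} and the appendix. The embeddedness criteria
of~\cite{saddle2} are separate statements, which we do not revisit.

\section{Main result}\label{sec:result}

We write $\ip{\cdot}{\cdot}$ for the complex \emph{bilinear} extension of the
Euclidean product to $\C^3$, and $e_3=(0,0,1)$. The superscripts $\hor$ and
$\ver$ denote horizontal and vertical components.

\subsection{Graph theory}

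Let $\Gamma$ be a finite connected graph with vertex set $\gV$ and half-edge
set $\gH$. A half-edge $\eta$ is attached to a vertex $v=v(\eta)$, and we write
$\eta\in v$. The half-edges in a subset $\gR$ are \emph{rays}. The others come
in pairs $\{h,-h\}$, the \emph{closed edges}. The letters $\eta$, $h$, $r$
always range over $\gH$, $\gH\setminus\gR$, $\gR$ respectively.

The graph is drawn in the horizontal plane $\R^2\subset\R^3$, with vertices at
distinct points $\varrho(v)$, closed edges as segments, and rays as half-lines.
Two edges either have the same image or meet only at common endpoints. A
permutation $\varsigma$ gives the counterclockwise order of the half-edges at
each vertex, including those with the same image. Let $\gF$ be the set of
bounded faces, including the bigons between coinciding edges. By Euler's
formula, $|\gF|$ is the first Betti number of $\Gamma$.

The graph is \emph{orientable} if there is a function
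$\sigma\colon\gH\to\{\pm1\}$ with $\sigma_{-h}=-\sigma_h$ and
$\sigma_{\varsigma(\eta)}=-\sigma_\eta$. In that case we fix one. We denote by
$u^\circ_\eta$ the unit vector along $\eta$ pointing away from $v(\eta)$, by
$\ell^\circ_h$ the length of $h$, and put $x^\circ_h=\ell^\circ_hu^\circ_h$.

\subsection{Discrete differential operators}

Let $\cA$ be the space of real functions on $\gH\setminus\gR$ with
$f_{-h}=-f_h$. For $f\in\cA$, let $\curl f$ be the collection of the sums of
$f$ along the oriented cycles of $\Gamma$. The image $\cC$ of $\curl$ has
dimension $|\gF|$. Its kernel has dimension $|\gV|-1$ and consists of the
gradients $h\mapsto\varphi_{v(-h)}-\varphi_{v(h)}$.

For a function $f$ on $\gH$, put $\div_vf=\sum_{\eta\in v}f_\eta$; elements of
$\cA$ are extended by zero on the rays. A nonempty proper subset
$U\subset\gV$ defines the \emph{cut} $b=\{h\colon v(h)\in U,\ v(-h)\notin U\}$.
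Let $\ell^\circ_b=\min_{h\in b}\ell^\circ_h$, and for $f\in\cA$ put
\[
	\div_bf=\sum_{h\in b}f_h=\sum_{v\in U}\div_vf,\qquad
	\mdiv_bf=\sum_{h\in b,\ \ell^\circ_h=\ell^\circ_b}f_h .
\]

\subsection{Horizontal balance and rigidity}

A deformation of the graph is described by
$\chi=(x,\vartheta)\in\cA^2\times\R^\gR$, where $x_h$ are the edge vectors and
$\vartheta_r$ the angles of the rays. The graph itself corresponds to
$\chi^\circ=(x^\circ,\vartheta^\circ)$. Put $u_h(\chi)=x_h/|x_h|$ and
$u_r(\chi)=(\cos\vartheta_r,\sin\vartheta_r)$, and define
\[
	F^\hor(\chi)=(\div_vu(\chi))_{v\in\gV}\in(\R^2)^\gV,\qquad
	P^\hor(\chi)=\curl x\in\cC^2 .
\]
Note that $P^\hor(\chi^\circ)=0$.

\begin{definition}
	The graph is \emph{balanced} if $F^\hor(\chi^\circ)=0$. It is \emph{rigid} if
	the linear map $L=(DF^\hor(\chi^\circ),P^\hor)$ is onto
	$(\R^2)^\gV\times\cC^2$.
\end{definition}

Let $\cD=\ker L$. For a rigid graph, $L$ restricts to an isomorphism on
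$\cD^\perp$. A vertex $v$ is \emph{ordinary} if the vectors $u^\circ_\eta$,
$\eta\in v$, are not all collinear and, when $\deg v\ge6$, no $\deg v-2$ of
them are collinear. From now on $\Gamma$ is orientable, balanced and rigid, and
its vertices are ordinary.

\subsection{Saddle towers}

We recall Karcher's construction~\cite{karcher1988}; see
also~\cite{perez2007} and~\cite[Section~2]{saddle1}. The vectors
$u^\circ_\eta$, $\eta\in v$, taken in the order $\varsigma$, are the sides of a
convex polygon. As $v$ is ordinary, this polygon carries a minimal graph with
boundary values alternately $+\infty$ and $-\infty$~\cite{jenkins1966}. The
conjugate surface is bounded by convex curves lying alternately in two
horizontal planes. Reflection in these planes extends it to the saddle tower
$\sS_v$, which we scale to have period $2\pi e_3$.

The quotient by the period is a sphere with one puncture for each wing. Choose
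a coordinate $z$ in which the reflection is $z\mapsto\bar z$ and the punctures
$p^\circ_\eta$ are finite real numbers. For one of its two orientations,
$\sS_v$ is parameterized by $\re Y^\circ_v$, where
\[
	Y^\circ_v=C_v+\sum_{\eta\in v}a^\circ_\eta\log w_\eta,\qquad
	a^\circ_\eta=-u^\circ_\eta-\ii\sigma_\eta e_3,\qquad
	w_\eta=k_\eta(z-p^\circ_\eta),
\]
with constants $C_v\in\R^3$ and $k_\eta\in\R\setminus\{0\}$. The
parameterization is a conformal immersion, and each open half-plane is
conjugate to a graph. Hence:
\begin{itemize}
	\item[(S1)] $\ip{dY^\circ_v}{dY^\circ_v}=0$, and $dY^\circ_v$ has no zero on
		the sphere.
	\item[(S2)] The normal is horizontal exactly on $\R\cup\{\infty\}$.
\end{itemize}

Along the symmetry curves in one of the two planes, the normal points to the
convex side. These curves are the \emph{$0$-arcs}, and their height modulo
$2\pi$ is the \emph{phase} of the tower. We place $\sS_v$ so that its phase is
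$0$, and choose the sign of $k_\eta$ so that $w_\eta>0$ on the $0$-arc ending
at $p^\circ_\eta$. Near this puncture, expand
\[
	Y^\circ_v=\lambda^\circ_\eta+a^\circ_\eta\log w_\eta+\beta_\eta w_\eta+O(w_\eta^2).
\]
Then $\re\lambda^\circ_\eta$ is horizontal modulo $2\pi e_3$. The limit normal
is $N_\eta=\sigma_\eta\,e_3\times u^\circ_\eta$. Define
\[
	\mu_\eta=(\re\lambda^\circ_\eta)^\hor,\qquad
	\Upsilon_\eta=\ip{\beta_\eta}{N_\eta}.
\]
At distance $s$ beyond the point $\mu_\eta$, the wing deviates from its
asymptotic plane by $\Upsilon_\eta e^{-s}\cos x_3+O(e^{-2s})$ in the direction
$N_\eta$, and the choice of sign makes $\Upsilon_\eta$ positive. These are the
wing constants of~\cite{saddle1,saddle2}. There $w_\eta$ may be any local
coordinate compatible with the reflection. Since only its derivative at the
puncture affects $\mu_\eta$ and $\Upsilon_\eta$, nothing is lost by taking it
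affine.

By (S1), $\beta_\eta$ is orthogonal to the null vector $a^\circ_\eta$, so
$\beta_\eta\in\Upsilon_\eta N_\eta+\C a^\circ_\eta$. As $N_{-h}=N_h$ and
$a^\circ_{-h}=-a^\circ_h$, we obtain
\begin{equation}\label{eq:beta}
	\ip{\beta_h}{\beta_{-h}}=\Upsilon_h\Upsilon_{-h}.
\end{equation}

\subsection{Vertical balance and rigidity}

Put $\mu^a_h=\mu_h-\mu_{-h}$, and let $\dot\zeta\in\cD^\perp$ be the solution
of $L\dot\zeta=(0,-\curl\mu^a)$. Fix $\xi^\circ\in\cD$, write
$\xi^\circ+\dot\zeta=(\dot x^\circ,\dot\vartheta^\circ)$, and define
\[
	K_h=K_{-h}=\Upsilon_h\Upsilon_{-h}\exp\big(-\ip{\dot x^\circ_h}{u^\circ_h}\big).
\]
A \emph{phase function} is an antisymmetric function
$\phi^\circ\colon\gH\setminus\gR\to\R/2\pi\Z$ whose sum along every cycle is
zero. It is a gradient, so we may lift it to an element $\phi^\circ\in\cA$ with
$\curl\phi^\circ=0$.

\begin{definition}
	The phase function is \emph{balanced} if $\mdiv_b(K\sin\phi^\circ)=0$ for
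	every cut $b$. It is \emph{rigid} if $\psi=0$ is the only element of $\cA$
	with $\curl\psi=0$ and $\mdiv_b(\psi K\cos\phi^\circ)=0$ for every cut $b$.
\end{definition}

In~\cite{saddle2} the linear map in the last condition is required to be an
isomorphism. We only use that it is injective.

\begin{theorem}[{\cite[Theorem~2]{saddle2}}]\label{thm:main}
	Let $\Gamma$ be an orientable, balanced and rigid graph with ordinary
	vertices. Let $\xi^\circ\in\cD$, and let $\phi^\circ$ be a phase function
	that is balanced and rigid with respect to $\xi^\circ$. Then there is a
	continuous family $\sM_{\varepsilon,\xi}$ of immersed minimal surfaces in
	$\R^3$, defined for small $\varepsilon>0$ and for $\xi\in\cD$ near
	$\xi^\circ$. Each has period $2\pi e_3$, and its quotient has genus $|\gF|$
	and $|\gR|$ Scherk ends. As $\varepsilon\to0$, the following hold.
	\begin{enumerate}
		\item The surface $\varepsilon^2\sM_{\varepsilon,\xi}$ tends to
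			$\Gamma\times\R$, and its ends tend to the vertical half-planes over the
			rays.
		\item There are horizontal vectors $X^\hor_v$ with
			$\varepsilon^2X^\hor_v\to\varrho(v)$ such that
			$\sM_{\varepsilon,\xi}-X^\hor_v$ tends to a saddle tower
			$\sS_v+\varphi_ve_3$ on compact subsets of $\R^3$.
		\item The phase differences $\phi_h=\varphi_{v(-h)}-\varphi_{v(h)}$ depend
			smoothly on $\xi$, and equal $\phi^\circ_h$ for $\xi=\xi^\circ$.
	\end{enumerate}
\end{theorem}

\section{An example}\label{sec:example}

\begin{example}[Singly periodic rGL, from~\cite{saddle2}]
	Let $\Gamma$ consist of three lines bounding an equilateral triangle. It is
	rigid because every vertex has two rays in independent directions. Take
	$\xi^\circ=0$, and choose the towers and their coordinates compatibly with
	the rotation of order three. Then $\curl\mu^a=0$, so $\dot\zeta=0$ and all
	$K_h$ are equal. Let $\phi^\circ$ be $2\pi/3$ on each counterclockwise side.
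	Every cut contains one clockwise and one counterclockwise side, so
	$\phi^\circ$ is balanced. The linearized force is a nonzero multiple of the
	Laplacian of the triangle, so $\phi^\circ$ is rigid. We obtain SPMSs of genus
	one with six ends, whose three towers have no common horizontal mirror. \qed
\end{example}

\section{Construction}\label{sec:proof}

\subsection{Weierstrass parameterization}

\subsubsection{Riemann surface}

Our parameters are vectors $a_\eta\in\C^3$ with $a_{-h}=-a_h$, points
$p_\eta\in\C$, and numbers $t_h=t_{-h}\in\C$. We put $t_r=0$ and
$|t|=\max|t_\eta|$. At each vertex we freeze three of the $p_\eta$ at their
values $p^\circ_\eta$, and we let $\gH^*$ be the set of the remaining
half-edges.

From now on $w_\eta=k_\eta(z-p_\eta)$. Fix $\delta>0$ and a small polydisc
$\cU$ centered at $(a^\circ,p^\circ,0)$, such that for all parameters in the
closure of $\cU$ the discs $|w_\eta|\le\delta$, $\eta\in v$, are disjoint and
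$|t|\le\delta^2/(4|\gH|)$. Constants in $O(\cdot)$ are uniform on $\cU$.

Take one sphere for each vertex and remove the sets
$|w_\eta|\le|t_\eta|/\delta$. When all $t_h$ are nonzero, identify the annuli
$|t_h|/\delta<|w_{\pm h}|<\delta$ by
\[
	w_hw_{-h}=t_h .
\]
We call these annuli the \emph{necks}. The result $\Sigma$ is a compact Riemann
surface of genus $|\gF|$ with $|\gR|$ punctures.

\subsubsection{Weierstrass data}

In the formulas below, the term $f_{-\eta}(t_\eta/w_\eta)$ is absent when
$\eta$ is a ray. On each disc $|w_\eta|<\delta$ we fix branches of the other
logarithms $\log w_{\eta'}$, continuous in $p$, such that
$\re\lambda^\circ_\eta=\mu_\eta$. This is possible because a change of branch
adds a multiple of $2\pi e_3$ to $\re\lambda^\circ_\eta$.

\begin{lemma}\label{lem:data}
	There are bounded holomorphic $\C^3$-valued functions $\lambda_\eta$ on $\cU$
	and $f_\eta$ on $\{|w|<\delta\}\times\cU$, with $f_\eta=0$ at $w=0$, such
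	that
	\begin{equation}\label{eq:Y}
		Y_v=C_v+\sum_{\eta\in v}\big(a_\eta\log w_\eta+f_{-\eta}(t_\eta/w_\eta)\big)
	\end{equation}
	satisfies, for each $\eta\in v$ and $|t_\eta|/\delta<|w_\eta|<\delta$,
	\begin{equation}\label{eq:neck}
		Y_v=\lambda_\eta+a_\eta\log w_\eta+f_\eta(w_\eta)+f_{-\eta}(t_\eta/w_\eta).
	\end{equation}
\end{lemma}

\begin{proof}
	Consider the Banach space of all families $f=(f_\eta)$ of bounded holomorphic
	functions on $\{|w|<\delta\}\times\cU$ that vanish at $w=0$, with the
	supremum norm. Given $f$, delete the summand with index $\eta$
	from~\eqref{eq:Y}. What remains is holomorphic for $|w_\eta|<\delta$. Write
	it as $\lambda_\eta+(Tf)_\eta(w_\eta)$ with $(Tf)_\eta(0)=0$.
	Then~\eqref{eq:neck} says that $Tf=f$. The map $T$ is affine. By the Schwarz
	lemma, $|f_{-h}(t_h/w_h)|\le\|f\|\,|t|/\delta^2$ where $|w_h|\ge\delta$. So
	the linear part of $T$ has norm at most
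	$2|\gH|\sup_\cU|t|/\delta^2\le1/2$, and $T$ has a fixed point.
\end{proof}

For $t=0$ only the logarithms and $C_v$ remain in~\eqref{eq:Y}. So at the
center of $\cU$ we have $Y_v=Y^\circ_v$, $\re\lambda_\eta=\mu_\eta$ and
$f'_\eta(0)=\beta_\eta$.

\subsubsection{Balance and period problems}

The function $Y_v$ is holomorphic at $z=\infty$ if
\begin{equation}\label{eq:balance}
	\sum_{\eta\in v}a_\eta=0\qquad(v\in\gV).
\end{equation}
On the neck of $h$, comparing~\eqref{eq:neck} for $h$ and for $-h$ gives
\[
	Y_{v(h)}-Y_{v(-h)}=\lambda_h-\lambda_{-h}+a_h\log t_h .
\]
In particular the forms $dY_v$ agree on the necks.

Suppose that $\im a_\eta=-\sigma_\eta e_3$ for all $\eta$. Then $\re Y_v$ is
well defined modulo $2\pi e_3$. Choose $\log t_h=\log t_{-h}$, define
$\Delta\in\cA^3$ by
\[
	\Delta_h=\re(\lambda_h-\lambda_{-h}+a_h\log t_h),
\]
and suppose that
\begin{equation}\label{eq:period}
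	\curl\Delta=0 .
\end{equation}
Then there are points $X_v\in\R^3$ with $X_{v(-h)}-X_{v(h)}=\Delta_h$. The maps
$X_v+\re Y_v$ agree on the necks, so under~\eqref{eq:balance} they define a
harmonic map
\[
	X\colon\Sigma\to\R^3/2\pi\Z e_3 .
\]

\subsubsection{Conformality}

The map $X$ is conformal if the quadratic differential $Q=\ip{dY_v}{dY_v}$
vanishes. Write $Q=q_v(z)\,dz^2$ on the sphere of $v$, and expand
\[
	Q=\sum_{n\in\Z}Q_{\eta,n}\,w_\eta^n\,\Big(\frac{dw_\eta}{w_\eta}\Big)^2,\qquad
	f_\eta(w)=\sum_{n\ge1}\beta_{\eta,n}w^n .
\]
By~\eqref{eq:neck}, on the neck of $h$ we have
\[
	w_h\frac{dY_v}{dw_h}=a_h+\sum_{n\ge1}n\beta_{h,n}w_h^n-\sum_{n\ge1}n\beta_{-h,n}t_h^nw_h^{-n}.
\]
The constant term of the square is
\begin{equation}\label{eq:Q0}
	Q_{h,0}=\ip{a_h}{a_h}-2t_hI_h,\qquad
	I_h=I_{-h}=\sum_{n\ge1}n^2t_h^{n-1}\ip{\beta_{h,n}}{\beta_{-h,n}} .
\end{equation}
Since $\beta_{\eta,n}=O(\delta^{-n})$, the function $I_h$ is holomorphic on
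$\cU$. By~\eqref{eq:beta} it equals $\Upsilon_h\Upsilon_{-h}$ at the center.
For a ray, $Q_{r,0}=\ip{a_r}{a_r}$ and $Q_{r,n}=0$ for $n<0$. We also need the
residues
\[
	R_\eta=\frac1{2\pi\ii}\oint_{|w_\eta|=\delta}q_v\,dz ,
\]
which are holomorphic functions on $\cU$.

\begin{lemma}\label{lem:conformal}
	Assume~\eqref{eq:balance}, that $Q_{\eta,0}=0$ for $\eta\in\gH$, and that
	$R_\eta=0$ for $\eta\in\gH^*$. If $|t|$ is small enough, then $Q=0$.
\end{lemma}

\begin{proof}
	Let $M$ be the maximum of the functions $|q_v|$ on all the circles
	$|w_\eta|=\delta$. By the identification $w_hw_{-h}=t_h$ and Cauchy's
	estimate,
	\[
		Q_{h,-n}=t_h^n\,Q_{-h,n}=O(M|t|^n\delta^{-n})\qquad(n\ge1).
	\]
	By~\eqref{eq:balance}, $q_v=O(z^{-4})$ at infinity. By Liouville's theorem,
	$q_v$ is therefore the sum of the principal parts of its Laurent series
	around the points $p_\eta$. The terms of order two vanish by assumption, and
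	those of higher order have just been estimated. So outside the discs
	$|w_\eta|<\delta$,
	\[
		q_v(z)=\sum_{\eta\in v\setminus\gH^*}\frac{R_\eta}{z-p^\circ_\eta}+O(M|t|).
	\]
	The sum has three terms. Multiply by $1$, $z$ and $z^2$ and integrate over a
	fixed large circle. The left-hand side gives zero each time, and the
	resulting Vandermonde system shows that the three residues are $O(M|t|)$.
	Hence $M=O(M|t|)$, which forces $M=0$.
\end{proof}

The next lemma concerns one tower at a time. It is proved in the appendix.

\begin{lemma}\label{lem:tower}
	At the center of $\cU$, all $R_\eta$ vanish and the matrix
	$(\partial R_\eta/\partial p_{\eta'})_{\eta,\eta'\in\gH^*}$ is invertible.
\end{lemma}

\subsection{Using the Implicit Function Theorem}

\subsubsection{Choosing the cuts}

\begin{lemma}\label{lem:cuts}
	There is a set $\gB^*$ of $|\gV|-1$ cuts with the following properties.
	\begin{itemize}
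		\item[(i)] If $\psi\in\cA$ satisfies $\curl\psi=0$ and
			$\mdiv_b(\psi K\cos\phi^\circ)=0$ for $b\in\gB^*$, then $\psi=0$.
		\item[(ii)] If $\gamma\in\cA$ satisfies $\div_b\gamma=0$ for $b\in\gB^*$,
			then $\div_v\gamma=0$ for all $v$.
	\end{itemize}
\end{lemma}

\begin{proof}
	By rigidity, the linear forms $\psi\mapsto\mdiv_b(\psi K\cos\phi^\circ)$ span
	the dual of $\ker\curl$. Choose $\gB^*$ to give a basis. Then (i) holds, and
	the forms $\mdiv_b$, $b\in\gB^*$, are linearly independent on $\cA$.

	Suppose that $\sum_{b\in\gB^*}c_b\div_b=0$ is a nontrivial relation, and let
	$\ell$ be the least $\ell^\circ_b$ with $c_b\ne0$. Applying the relation to
	functions supported on the edges of length $\ell$ gives
	$\sum_{\ell^\circ_b=\ell}c_b\mdiv_b=0$, a contradiction. So the $|\gV|-1$
	forms $\div_b$ are independent. They lie in the span of the forms $\div_v$,
	which has dimension at most $|\gV|-1$ because $\sum_v\div_v=0$ on $\cA$. The
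	two spans thus coincide, which proves (ii).
\end{proof}

\subsubsection{The equations}

Given $(\varepsilon,\xi)$, our unknowns are
\[
	(p_\eta)_{\eta\in\gH^*},\qquad\zeta\in\cD^\perp,\qquad
	\kappa_h=\kappa_{-h}\in\C,\qquad\phi\in\cA .
\]
Write $\xi+\zeta=(\dot x,\dot\vartheta)$ and
$\chi=(x,\vartheta)=\chi^\circ+\varepsilon^2(\xi+\zeta)$, and let
$u=u(\chi)$. Put $\tau_h=\exp(-\ell^\circ_h/\varepsilon^2)$ and
$\tau_b=\exp(-\ell^\circ_b/\varepsilon^2)$. We define $t$ and $a$ by
\[
	\log t_h=-|x_h|/\varepsilon^2+\ii\sigma_h\phi_h,\qquad
	a_\eta=-\rho_\eta u_\eta+(\gamma_\eta-\ii\sigma_\eta)e_3,
\]
where $\gamma_r=0$, $\rho_r=1$, and
\[
	\gamma_h=-\sigma_h\tau_h\im\kappa_h,\qquad
	\rho_h=\big(1+2\tau_h\re\kappa_h-\gamma_h^2\big)^{1/2}.
\]
These choices give $t_{-h}=t_h$, $a_{-h}=-a_h$, and
\begin{gather}
	\ip{a_r}{a_r}=0,\qquad\ip{a_h}{a_h}=2\tau_h\kappa_h,\label{eq:aa}\\
	\Delta_h=\re(\lambda_h-\lambda_{-h})+\varepsilon^{-2}\rho_hx_h
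	+\big(\phi_h-\varepsilon^{-2}\gamma_h|x_h|\big)e_3 .\label{eq:Delta}
\end{gather}
Consider the system
\begin{equation}\label{eq:system}
	\begin{aligned}
		&\text{(a)}&& R_\eta=0\quad(\eta\in\gH^*),\\
		&\text{(b)}&& \varepsilon^{-2}\div_v(\rho u)=0\quad(v\in\gV),\qquad\curl\Delta^\hor=0,\\
		&\text{(c)}&& \kappa_h-(t_h/\tau_h)I_h=0\quad(\text{one for each closed edge}),\\
		&\text{(d)}&& \tau_b^{-1}\div_b\gamma=0\quad(b\in\gB^*),\qquad\curl\Delta^\ver=0 .
	\end{aligned}
\end{equation}
The four lines have the same real dimensions as $p$, $\zeta$, $\kappa$ and
$\phi$ respectively.

For $\varepsilon>0$, lines (b) and (d) contain~\eqref{eq:period}. They also
imply~\eqref{eq:balance}, by Lemma~\ref{lem:cuts}(ii) and because $\sigma$
alternates around each vertex. By~\eqref{eq:Q0} and~\eqref{eq:aa}, line (c)
gives $Q_{\eta,0}=0$ for all $\eta$. So by Lemma~\ref{lem:conformal}, a
solution with small $|t|$ yields a conformal harmonic map $X$.

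\subsubsection{Solving the equations}

The system extends smoothly to $\varepsilon=0$, for the following reasons.
\begin{itemize}
	\item The quantities $\tau_h$, $\varepsilon^{-2}\gamma_h$ and
		$\varepsilon^{-2}(\rho_h-1)$ extend smoothly by $0$.
	\item For $h\in b$, the ratio $\tau_h/\tau_b$ is $1$ if
		$\ell^\circ_h=\ell^\circ_b$, and extends smoothly by $0$ otherwise.
	\item By Taylor's formula, $\varepsilon^{-2}(|x_h|-\ell^\circ_h)$ extends
		smoothly by $\ip{\dot x_h}{u^\circ_h}$. Since $F^\hor$ and $P^\hor$ vanish
		at $\chi^\circ$, the same formula shows that
		$\varepsilon^{-2}(F^\hor,P^\hor)(\chi)$ extends smoothly by
		$L(\xi+\zeta)=L\zeta$.
\end{itemize}
In particular $t_h/\tau_h$, $t$ and $a$ are smooth, with $t=0$ and $a=a^\circ$
at $\varepsilon=0$. Let $\nu_h(p)$ be the value of
$\re(\lambda_h-\lambda_{-h})$ at $(a^\circ,p,0)$, so that
$\nu(p^\circ)=\mu^a$. At $\varepsilon=0$ the system reads
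\[
	\begin{aligned}
		&\text{(a)}&& R_\eta(a^\circ,p,0)=0\quad(\eta\in\gH^*),\\
		&\text{(b)}&& L\zeta+\big(0,\curl\nu^\hor(p)\big)=0,\\
		&\text{(c)}&& \kappa_h-I_h(a^\circ,p,0)\exp\big(-\ip{\dot x_h}{u^\circ_h}+\ii\sigma_h\phi_h\big)=0,\\
		&\text{(d)}&& -\mdiv_b(\sigma\im\kappa)=0\quad(b\in\gB^*),\qquad\curl\big(\phi+\nu^\ver(p)\big)=0 .
	\end{aligned}
\]
For $\xi=\xi^\circ$ it has the solution
\[
	p=p^\circ,\qquad\zeta=\dot\zeta,\qquad
	\kappa_h=K_he^{\ii\sigma_h\phi^\circ_h},\qquad\phi=\phi^\circ .
\]
Indeed $\sigma\im\kappa=K\sin\phi^\circ$, so the first part of (d) holds
because $\phi^\circ$ is balanced.

Let $(p',\zeta',\kappa',\phi')$ be in the kernel of the differential at this
solution. Line (a) and Lemma~\ref{lem:tower} give $p'=0$. Line (b) then gives
$L\zeta'=0$, so $\zeta'=0$. Line (c) now gives
$\kappa'_h=\ii\sigma_h\kappa_h\phi'_h$, hence
$\sigma\im\kappa'=\phi'K\cos\phi^\circ$. Line (d) and
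Lemma~\ref{lem:cuts}(i) give $\phi'=0$, and so $\kappa'=0$.

The differential is thus invertible. By the Implicit Function Theorem,
\eqref{eq:system} has a solution depending smoothly on $(\varepsilon,\xi)$ near
$(0,\xi^\circ)$. At $\varepsilon=0$ we have $p=p^\circ$ for all $\xi$ near
$\xi^\circ$, since $p^\circ$ is an isolated solution of (a).

\subsection{Regularity and limits}

Fix a vertex $v_0$ and normalize $X$ by
$X_{v_0}=\varepsilon^{-2}\varrho(v_0)$. As $\varepsilon\to0$, the parameters
$(a,p,t)$ tend to the center of $\cU$, uniformly for $\xi$ near $\xi^\circ$.
By~\eqref{eq:Y},
\begin{equation}\label{eq:limit}
	Y_v\to Y^\circ_v\quad\text{on compact subsets of }
	(\C\cup\{\infty\})\setminus\{p^\circ_\eta\colon\eta\in v\}.
\end{equation}
Near $\infty$ this follows from the maximum principle, since both functions are
holomorphic there.

\subsubsection{The map is an immersion}

By Cauchy's estimate there is $\delta'<\delta$, independent of the parameters,
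such that $|wf_\eta'(w)|\le1/3$ for $|w|\le\delta'$. In the region
$|t_\eta|/\delta'<|w_\eta|<\delta'$, formula~\eqref{eq:neck} shows that
$w_\eta\,dY_v/dw_\eta$ differs from $a_\eta$ by at most $2/3$. It is nonzero
because $|a_\eta|\ge1$. The rest of $\Sigma$ is the union of the sets
\[
	\Omega_v=\{|w_\eta|\ge\delta'\text{ for all }\eta\in v\}.
\]
There $dY_v$ has no zero for small $\varepsilon$, by~\eqref{eq:limit} and (S1).

So $X$ is a conformal minimal immersion. Near $p_r$ it equals
\[
	X_{v(r)}+\re\lambda_r-u_r\log|w_r|+\sigma_r\arg(w_r)\,e_3+O(|w_r|),
\]
which is a Scherk end in the direction $u_r$. Let $\sM_{\varepsilon,\xi}$ be
the lift of $X$ to $\R^3$. It has the required period, genus and ends, and it
depends continuously on $(\varepsilon,\xi)$.

\subsubsection{The limits}

By~\eqref{eq:Delta}, as $\varepsilon\to0$,
\[
	\varepsilon^2\Delta^\hor_h\to x^\circ_h,\qquad\Delta^\ver_h\to\phi_h(0,\xi).
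\]
Hence $\varepsilon^2X^\hor_v\to\varrho(v)$, and the heights $X^\ver_v$ have
limits $\varphi_v$ with $\varphi_{v(-h)}-\varphi_{v(h)}=\phi_h(0,\xi)$. This
gives (3).

On $\Omega_v$ we have $X^\hor=X^\hor_v+O(1)$. On the neck or end of
$\eta\in v$, formula~\eqref{eq:neck} gives
\[
	X^\hor=X^\hor_v-\rho_\eta u_\eta\log|w_\eta|+O(1).
\]
Here $\rho_\eta u_\eta\to u^\circ_\eta$, and $-\varepsilon^2\log|w_\eta|$ runs
over an interval that tends to $[0,\ell^\circ_\eta]$ for a neck and to
$[0,\infty)$ for an end. So the horizontal projection of
$\varepsilon^2\sM_{\varepsilon,\xi}$ tends to $\Gamma$, edge by edge. Its
vertical period tends to zero, and (1) follows.

No edge passes through a vertex other than its endpoints. The same two formulas
therefore show that, for small $\varepsilon$, the points mapped within a given
horizontal distance of $X^\hor_v$ lie in a fixed compact subset of the
punctured sphere of $v$. On this set $X-X^\hor_v$ tends smoothly to
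$\re Y^\circ_v+\varphi_ve_3$ by~\eqref{eq:limit}. This gives (2) and proves
Theorem~\ref{thm:main}. \qed

\begin{remark}
	For $\xi=\xi^\circ$, the limit of $\kappa$ shows that
	\[
		\rho_h=1+\tau_h\big(K_h\cos\phi^\circ_h+o(1)\big),\qquad
		\gamma_h=-\tau_h\big(K_h\sin\phi^\circ_h+o(1)\big).
	\]
	The first expansion is the one used in~\cite{saddle2} to decide how parallel
	ends bend.
\end{remark}

\appendix

\section{Rigidity of saddle towers}

\begin{proof}[Proof of Lemma~\ref{lem:tower}]
	Take $a=a^\circ$ and $t=0$, fix a vertex, and omit its index. In this proof a
	prime denotes a derivative. The vectors $a_\eta$ are null and have sum zero,
	so
	\[
		Y'=\sum_\eta\frac{a_\eta}{z-p_\eta}=O(z^{-2}),\qquad
		q=\ip{Y'}{Y'}=\sum_\eta\frac{R_\eta}{z-p_\eta}.
	\]
	At $p=p^\circ$ all $R_\eta$ vanish by (S1). Let $\dot p$ be a variation of
	$p$ at $p^\circ$ that vanishes at the three frozen punctures and satisfies
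	$\dot R_\eta=0$ at the others. We must show that $\dot p=0$. Put
	\[
		W=\sum_\eta\frac{a_\eta\dot p_\eta}{z-p_\eta}.
	\]
	The variation of $q$ is $-2\ip{Y'}{W'}=\sum_\eta\dot R_\eta/(z-p_\eta)$. It
	is $O(z^{-4})$ and has at most three poles, all simple. Therefore
	$\ip{Y'}{W'}=0$.

	\emph{The Gauss map.} The null lines of $\C^3$ are spanned by the vectors
	\[
		E(s)=\big(1-s^2,\ 2s,\ \ii(1+s^2)\big),\qquad s\in\C\cup\{\infty\},
	\]
	with $E(\infty)=(-1,0,\ii)$. So $Y'$ is a scalar multiple of $E(g)$ for a
	rational function $g$. The value of $g$ is real or infinite exactly when the
	tangent plane is vertical. By (S2), this happens exactly on
	$\R\cup\{\infty\}$, so $\im g$ has constant sign in the upper half-plane.
	Hence the poles of $g$ are real and simple, and their residues are real and
	of one sign. After a rotation about the vertical axis, $g$ is finite at
	$\infty$ and at the punctures, and
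	\[
		g=g(\infty)+\sum_j\frac{\alpha_j}{z-z_j},\qquad
		z_j\in\R,\quad\alpha_j\alpha_k>0 .
	\]

	\emph{A discrete Laplace equation.} Let $\psi=\ip{E'(g)}{W}$. It has no pole
	at $p_\eta$, because $a_\eta$ is a multiple of $E(g(p_\eta))$ and
	$\ip{E}{E'}=0$. It vanishes at $\infty$. Since $E'$ has degree one, it has at
	most simple poles at the $z_j$. Thus
	\[
		\psi=\sum_j\frac{y_j\alpha_j}{z-z_j}
	\]
	for some $y_j\in\C$. From $\ip{E(g)}{W'}=0$ we get
	\begin{equation}\label{eq:exact}
		\ip{E(g)}{W}'=\psi g' .
	\end{equation}
	So the residue of $\psi g'$ at each $z_j$ is zero, that is,
	\[
		\sum_{k\ne j}\frac{\alpha_j\alpha_k}{(z_j-z_k)^2}\,(y_k-y_j)=0 .
	\]
	Multiplying by $\bar y_j$ and summing over $j$ gives
	\[
		\sum_{j<k}\frac{\alpha_j\alpha_k}{(z_j-z_k)^2}\,|y_j-y_k|^2=0 .
	\]
	The weights are positive, so all $y_j$ are equal and $\psi$ is an affine
	function of $g$.

	\emph{Conclusion.} By~\eqref{eq:exact} there is a polynomial $P$ of degree at
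	most two with $\ip{E(g)}{W}=P(g)$ and $\psi=P'(g)$. The components of $E$
	form a basis of such polynomials, so $P=\ip{E}{e}$ for a constant vector $e$.
	Then $W-e$ is orthogonal to both $E(g)$ and $E'(g)$. These two vectors are
	independent, and their orthogonal complement is spanned by $E(g)$. Hence
	$W-e=\Lambda Y'$ for a rational function $\Lambda$.

	By (S1), $Y'$ has no zero in $\C$ and $z^2Y'$ has a nonzero limit at
	infinity. So $\Lambda$ is a polynomial of degree at most two. Comparing
	residues gives $\Lambda(p_\eta)=\dot p_\eta$. Thus $\Lambda$ vanishes at the
	three frozen punctures, so $\Lambda=0$ and $\dot p=0$.
\end{proof}

\end{document}
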